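\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newcounter{claim}[lemma]
\renewcommand{\theclaim}{\textup{(\thelemma.\arabic{claim})}}
\newenvironment{claim}{\par\medskip\refstepcounter{claim}\noindent\textbf{\theclaim}\ \itshape}{\par\medskip}

\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
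\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PSigmaL}{\mathrm{P}\Sigma\mathrm{L}}

\begin{document}

\title[The non-linear wreath product case]{Groups with a large $p$-subgroup:\\ the non-linear wreath product case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with $O_p(G)=1$, a large $p$-subgroup $Q$, and a subgroup $L$ in the wreath product case of the Local Structure Theorem. We determine $F^*(G)$, unless $Y_L$ is just a natural $\SL_2(q)$-module for $\langle Q^L\rangle$. This removes from a theorem of Parker and Stroth both the hypothesis $V_L\not\le Q$ and the exclusion of $\Omega_4^+(2)$. Infinite families of further examples appear, one of them for $p=3$. The classification of the finite simple groups is used only when $V_L\le Q$.
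\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, apart from some algebraic groups, and $p$ denotes a prime. A group $X$ has \emph{characteristic $p$} if $F^*(X)=O_p(X)$. It has \emph{local characteristic $p$} if the normalizer of each non-trivial $p$-subgroup has characteristic $p$. Following \cite{MSS}, we call a $p$-subgroup $Q$ of $G$ \emph{large} if
\[ C_G(Q)\le Q\quad\text{and}\quad N_G(A)\le N_G(Q)\ \text{ whenever }1\ne A\le Z(Q).\]
Fix $S\in\Syl_p(G)$ and a large subgroup $Q\le S$ with $Q=O_p(N_G(Q))$. Let $\mathcal L_G(S)$ be the set of subgroups $L\ge S$ with $O_p(L)\neq1$ and $C_G(O_p(L))\le O_p(L)$. For such $L$, write $Y_L$ for the largest elementary abelian normal $p$-subgroup with $O_p(L/C_L(Y_L))=1$, and put
\[ L^\circ=\langle Q^L\rangle,\qquad \ov L=L/C_L(Y_L),\qquad V_L=[Y_L,L^\circ].\]
The Local Structure Theorem \cite[Theorem A]{MSS} lists the possible actions of $L^\circ$ on $Y_L$ when $L\not\le N_G(Q)$. Our subject is the third entry of that list.

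Let $q$ be a power of $p$. A faithful module $V$ for a group $X$ is a \emph{natural $\SL_2(q)$-wreath product module} with respect to an $X$-invariant set $\mathcal K=\{K_1,\dots,K_s\}$ of subgroups if
\[ \langle\mathcal K\rangle=K_1\times\dots\times K_s,\qquad V=[V,K_1]\oplus\dots\oplus[V,K_s],\]
and each $K_i\cong\SL_2(q)$ acts naturally on $[V,K_i]$. A member $L$ of $\mathcal L_G(S)$ with $L\not\le N_G(Q)$ is in the \emph{wreath product case} if
\begin{itemize}
\item $V_L$ is such a module for $\ov L$, with respect to a unique set $\mathcal K$;
\item $Q$ is transitive on $\mathcal K$ and $\ov{L^\circ}=O^p(\langle\mathcal K\rangle)\ov Q$; and
\item either $Y_L=V_L$, or $p=|Y_L:V_L|=2$, $V_L\not\le Q$ and $\ov{L^\circ}$ is $\SL_2(4)$ or $\Gamma\SL_2(4)$.
\end{itemize}

We say that $L$ is \emph{linear} if $\ov{L^\circ}\cong\SL_2(q)$ and $Y_L=V_L$. This is the $2$-dimensional instance of the linear case \cite[Theorem A (1)]{MSS}. A second special configuration has $q=s=2$ and $\ov Q$ a fours group, so that $\ov{L^\circ}\cong\Omega_4^+(2)$. Parker and Stroth call $L$ \emph{unambiguous} if it is in neither configuration, and they prove the following.

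\begin{theorem*}[{\cite[Main Theorem]{PS}}]
If $L$ is in the unambiguous wreath product case and $V_L\not\le Q$, then $p=2$ and $G$ is one of $\Mat(22)$, $\Aut(\Mat(22))$, $\Sym(8)$, $\Sym(9)$, $\Alt(10)$.
\end{theorem*}

We allow $\Omega_4^+(2)$, and we make no assumption on the position of $V_L$ relative to $Q$.

\begin{maintheorem}
Let $G$ be a finite group with $O_p(G)=1$, let $S\in\Syl_p(G)$, and let $Q=O_p(N_G(Q))\le S$ be a large $p$-subgroup. Assume that $L\in\mathcal L_G(S)$ is in the wreath product case and is not linear. Then one of the following holds.
\begin{itemize}
\item[(i)] $V_L\not\le Q$, $p=2$ and $G$ is one of $\Mat(22)$, $\Aut(\Mat(22))$, $\Sym(8)$, $\Sym(9)$, $\Alt(10)$, $\Aut(\He)$, or $\Aut(\PSL_k(2))$ with $k\ge5$.
\item[(ii)] $V_L\le Q$, $p=2$ and $G\cong\PSigmaL_3(4)$, the extension of $\PSL_3(4)$ by a field automorphism.
\item[(iii)] $V_L\le Q$ and $F^*(G)$ is a direct product of $n>1$ copies of a simple group $H$, which are permuted transitively by $Q$. Either $p=2$ and $H$ is one of
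\[\PSL_3(2),\quad \Alt(6),\quad \PSL_3(4),\quad \PSL_2(2^{2^j})\ \ (j\ge1),\]
or $p=3$ and $H\cong\PSL_3(4)$.
\end{itemize}
\end{maintheorem}

In Section~\ref{sec:ex} we check that all the groups added to the list of \cite{PS} occur. In (iii) this holds for each pair $(p,H)$ and each power $n>1$ of $p$. The condition $O_p(G)=1$ is automatic when $V_L\not\le Q$. It cannot be dropped in general, as there would then be examples for all $q$.

We do not treat linear $L$. If $L$ is linear and $V_L\not\le Q$, the argument of \cite[Lemma 6.1]{PS} shows that $Q$ is abelian, which is the situation studied in \cite{MPS}. Linear $L$ with $V_L\le Q$ is the usual situation in groups of Lie type in characteristic $p$.

The proof is arranged as follows. Section~\ref{sec:red} reduces the problem to questions about almost simple groups. Section~\ref{sec:omega} deals with $\ov{L^\circ}\cong\Omega_4^+(2)$ when $V_L\not\le Q$. This case is postponed in \cite{PS} to a later paper, and we know of no published treatment. We show by local arguments that $Q$ is extraspecial of order $2^{2m+1}$ with $N_G(Q)/Q\cong\SL_m(2).2$, and then quote the determination of the simple groups with a large extraspecial $2$-subgroup. So the case $V_L\not\le Q$ does not depend on the classification of the finite simple groups.

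Sections~\ref{sec:simple} and~\ref{sec:many} handle $V_L\le Q$, and there we do use the classification. In Section~\ref{sec:many} it is needed only for simple sections of $p$-local subgroups, which is the $\mathcal K_p$-hypothesis of \cite{MSS}. In Section~\ref{sec:simple} it is applied to $F^*(G)$ itself. The Main Theorem follows from the theorem of Parker and Stroth together with Lemma~\ref{lem:comp} and Propositions~\ref{prop:omega}, \ref{prop:simple} and~\ref{prop:many}.

The closest earlier work on the case $V_L\le Q$ is the $P!$-Theorem \cite{PPS}. It excludes the unambiguous wreath product case when $G$ has local characteristic $p$ and $Y_M\le Q$ for all $M\in\mathcal L_G(S)$. The importance of weakening the first of these assumptions is explained in \cite[Section 1]{PS2}. Our examples for (ii) and (iii) have $Q=S$, so that assumption cannot simply be omitted. We do, however, obtain the following.

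\begin{corollary*}
Assume the hypotheses of the Main Theorem.
\begin{itemize}
\item[(i)] If $G$ is simple, then $G\cong\Mat(22)$ or $\Alt(10)$.
\item[(ii)] If $S$ lies in at least two maximal $p$-local subgroups, as is assumed in the Local Structure Theorem, then $p=2$. In case \textup{(iii)} of the Main Theorem, $H$ is then $\PSL_3(2)$, $\Alt(6)$ or $\PSL_3(4)$.
\end{itemize}
\end{corollary*}

\begin{notation*}
If $Y_L\ne V_L$, then the theorem of Parker and Stroth applies. So in Sections~2--6, $L$ is in the wreath product case, $L$ is not linear, and $V=V_L=Y_L$. As shown at the end of \cite[Section 1]{PS}, we may replace $L$ by $N_L(C_S(V))$ and so assume that
\[ Q_L:=O_p(L)=C_S(V)\quad\text{and}\quad V=\Omega_1(Z(Q_L)).\]
We put $V_i=[V,K_i]$, $\ov{S_0}=\ov S\cap\langle\mathcal K\rangle$ and $Z_0=C_V(\ov{S_0})=[V,\ov{S_0}]$. Finally, $z$ is an arbitrary element of order $p$ in $Z(S)$, and $C=C_G(z)$. Since $z\in Z(Q)$, the group $C$ normalizes $Q$ and has characteristic $p$.
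\end{notation*}

\section{Preliminaries}

A vector in $V$ has \emph{full support} if it projects non-trivially to each $V_i$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(i)] $V$ is an irreducible $L$-module containing $\Omega_1(Z(S))$. It lies in every normal subgroup of $L$ of order divisible by $p$.
\item[(ii)] $\ov S$ is non-abelian, $|V|\ge p^{2p}$, $|S|\ge p^{3p+1}$ and $[V,Q;p]\ne1$.
\item[(iii)] If $p=2$, then $|\ov L|$ is divisible by $5$ or by $9$.
\item[(iv)] Every vector of full support is $L$-conjugate to $z$, and $O_{p'}(G)=1$.
\item[(v)] If $V\not\le Q$, then $O_p(G)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The $V_i$ are pairwise non-isomorphic irreducible $\langle\mathcal K\rangle$-modules, permuted transitively by $Q$, and $\Omega_1(Z(S))\le\Omega_1(Z(Q_L))=V$. This gives (i). Part (v) follows, because $O_p(G)\le O_p(N_G(Q))=Q$.

As $L$ is not linear, $\ov Q\not\le\ov{S_0}$. Choose $x\in\ov Q$ of order $p$ modulo $\ov{S_0}$. Either $x$ has an orbit of length $p$ on $\mathcal K$, or it acts on some $V_i$ semilinearly with a field automorphism of order $p$. In both cases $x$ has minimal polynomial $(t-1)^p$ on $V/Z_0$ and does not centralize $\ov{S_0}$. So $\ov S$ is non-abelian and $q^s=|V/Z_0|\ge p^p$, which gives the bounds on $|V|$ and $|S|$. The group $\ov Q\cap\ov{S_0}\ge[\ov{S_0},x]$ is non-trivial, so by transitivity it projects non-trivially to each $K_i$. Hence $C_V(Q)\le Z_0$. As $[V,Q;p-1]\not\le Z_0$, we have (ii). If $p=2$, then $s>1$ or $q$ is a power of $4$, and (iii) follows.

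The vector $z$ has full support because $Q$ is transitive on $\mathcal K$, and $\langle\mathcal K\rangle$ is transitive on the vectors of full support. Thus a diagonal subgroup $A$ of order $q^2$ in $V$ has $A^\#\subseteq z^L$. Since $C$ has characteristic $p$, each element of $A^\#$ acts fixed-point-freely on $O_{p'}(G)$. As $A$ is not cyclic, $O_{p'}(G)=1$.
\end{proof}

For the next lemma, let $\mathcal V=A_1\oplus A_2$ be a non-degenerate orthogonal space over $\GF(2)$, where $A_1$ and $A_2$ are totally singular of dimension $m\ge2$. A \emph{line} is a totally singular $2$-space. Each line $\ell=\langle a,b\rangle$ determines a Siegel transformation
\[\rho_\ell: x\mapsto x+(x,a)b+(x,b)a\]
in $\OO(\mathcal V)$. The common stabilizer of $A_1$ and $A_2$ acts faithfully on $A_1$, as $\SL_m(2)$. If $a\in A_1$ and $b\in A_2$, then $\rho_\ell$ is the element of this stabilizer which induces the transvection $x\mapsto x+(x,b)a$ on $A_1$. Groups generated by Siegel transformations are studied in general in \cite{Ka}; the special case that we need has a short direct proof.

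\begin{lemma}\label{lem:siegel}
Let $a_1\in A_1$ and $a_2\in A_2$ span a line $\ell_0$, and put $M_i=\langle a_i\rangle+(A_{3-i}\cap a_i^\perp)$ for $i=1,2$. Let $X\le\OO(\mathcal V)$ with $O_2(X)=1$, and let $P\in\Syl_2(C_X(a_1))$. Assume that
\begin{itemize}
\item[(a)] $\rho_\ell\in X$ for every line $\ell$ with $a_i\in\ell\le M_i$, $i=1,2$; and
\item[(b)] $P$ normalizes $A_1$ and $A_2$, and $|X|_2=2|P|$.
\end{itemize}
Then $m\ge3$ and $X$ has a subgroup of index $2$ isomorphic to $\SL_m(2)$.
\end{lemma}

\begin{proof}
By the Baer--Suzuki Theorem there is an $X$-conjugate $\ell_1$ of $\ell_0$ such that $\langle\rho_{\ell_0},\rho_{\ell_1}\rangle$ is not a $2$-group. If there were non-zero vectors $a\in\ell_0\cap\ell_1^\perp$ and $a'\in\ell_1\cap\ell_0^\perp$, this group would centralize each factor of the series $0\le\langle a,a'\rangle\le\ell_0+\ell_1\le\mathcal V$. So the form pairs $\ell_0$ and $\ell_1$ non-degenerately, and $\ell_1$ has a basis $b_1,b_2$ with $(a_i,b_i)=0$ and $(a_i,b_{3-i})=1$. Put $\mathcal V_0=(\ell_0+\ell_1)^\perp$ and
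\[ A_i^*=\langle a_i,b_i\rangle+(M_{3-i}\cap\mathcal V_0).\]
The $M_i$ are totally singular of dimension $m$, they meet in $\ell_0$, and they lie in $\ell_0^\perp=\ell_0\oplus\mathcal V_0$. Hence $A_1^*$ and $A_2^*$ are complementary totally singular subspaces, and $M_i=\langle a_i\rangle+(A^*_{3-i}\cap a_i^\perp)$.

Let $E$ be generated by $\rho_{\ell_1}$ and the elements in (a). Then $E$ normalizes $A_1^*$ and $A_2^*$. On $A_1^*$ it induces all transvections with centre $\langle a_1\rangle$, and all those with axis $A_1^*\cap a_2^\perp$. The latter permute the vectors outside this axis transitively, and $\rho_{\ell_1}$ maps $a_1$ to one of these vectors, namely $a_1+b_1$. So the $E$-orbit of $a_1$ contains a basis of $A_1^*$, and $E$ induces all elementary matrices with respect to that basis. Therefore $E\cong\SL_m(2)$ is the full common stabilizer of $A_1^*$ and $A_2^*$.

Suppose that $\rho_\ell\in X$ with $a_1\in\ell$. Then $\rho_\ell$ centralizes $a_1^\perp/\langle a_1\rangle$, so $\rho_\ell\in O_2(C_X(a_1))\le P$. Hence $0\ne[A_2,\rho_\ell]\le A_2\cap\ell$, and $\ell\le M_1$. Thus $M_1$ is the span of all such lines, and so $C_X(a_1)$ normalizes $M_1$. As $\mathcal V/M_1$ is dual to $M_1$, the kernel of the action of $C_X(a_1)$ on $M_1/\langle a_1\rangle$ is a $2$-group. With (b) this yields
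\[|C_X(a_1)|\le|\SL_m(2)|_2\,|\SL_{m-1}(2)|_{2'}=|C_E(a_1)|.\]
Consequently $C_X(a)\le E$ for every non-zero $a\in A_1^*$.

If $m=2$, then $|C_X(a_1)|=2$ and $|X|_2=4$. Since $X\le\OO_4^+(2)\cong\Sym(3)\wr2$ and $O_2(X)=1$, we get $|X|=36$. Then $a_1$ has $18$ conjugates in a space of order $16$, which is absurd. So $m\ge3$. Now every Siegel transformation fixes a non-zero vector of $A_1^*$, and so those in $X$ lie in $E$. Hence $E$ is normal in $X$. The $E$-modules $A_1^*$ and $A_2^*$ are irreducible and non-isomorphic, so $X$ permutes them and $|X:E|\le2$. Equality holds by (b).
\end{proof}

\begin{lemma}\label{lem:extraspecial}
Let $H$ be a simple group with an involution $y$ such that $R=F^*(C_H(y))$ is extraspecial of order $2^{2m+1}$, where $m\ge3$. Assume that $C_H(y)/R$ has a normal subgroup isomorphic to $\SL_m(2)$. Then $C_H(y)/R\cong\SL_m(2)$, and $H\cong\PSL_{m+2}(2)$, $\Mat(24)$ or $\He$.
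\end{lemma}

\begin{proof}
The simple groups with a large extraspecial $2$-subgroup were determined by Aschbacher, Timmesfeld, Smith and others; see \cite{Ti} and \cite[Chapter 7]{ALSS}. For $m\ge3$ they are among $\PSL_k(2)$, $\PSU_k(2)$, $\Omega^\pm_{2k}(2)$, ${}^3\mathrm D_4(2)$, ${}^2\mathrm E_6(2)$, $\mathrm E_k(2)$, $\mathrm P\Omega_8^+(3)$, $\Mat(24)$, $\He$, $\mathrm{Suz}$, $\mathrm{Co}_1$, $\mathrm{Co}_2$, $\mathrm{HN}$, $\mathrm{Th}$, $\mathrm J_4$, $\Fi_{24}'$, $\mathrm B$ and $\mathrm M$. The lemma is read off from their involution centralizers.
\end{proof}

When going through the simple groups, we count ${}^2\mathrm F_4(2)'$ as sporadic. We regard $\Sp_4(2)'$, $\mathrm G_2(2)'$ and ${}^2\mathrm G_2(3)'$ as $\Alt(6)$, $\PSU_3(3)$ and $\PSL_2(8)$. Data on sporadic groups are taken from \cite{Atlas} and \cite[Tables 5.3 and 5.6.1]{GLS3}. For automorphisms and parabolic subgroups of groups of Lie type we use \cite[Sections 2.5, 2.6 and 3.1--3.3]{GLS3}.

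\begin{lemma}\label{lem:cross}
Let $H$ be a simple group of Lie type over $\GF(r)$, where $p\nmid r$, and let $y\in H$ have order $p$. Let $l$ and $h$ be the rank and the Coxeter number of the ambient algebraic group.
\begin{itemize}
\item[(i)] The unipotent elements of $C_H(y)$ generate a central product of groups of Lie type over extensions of $\GF(r)$, called the Lie components of $C_H(y)$.
\item[(ii)] If there are no Lie components, then $y$ is regular and $p\ge h$.
\item[(iii)] If $p$ is odd, then $H$ has $p$-rank at most $l$. If $p$ does not divide the order of the Weyl group of the algebraic group, then $H$ has abelian Sylow $p$-subgroups.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (iii) see \cite[Theorems 4.2.2, 4.10.2 and 4.10.3]{GLS3}. In (ii), the connected centralizer of $y$ in the adjoint algebraic group is a maximal torus, so no root takes the value $1$ on $y$. Represent $y$ by $\lambda/p$, where $\lambda$ is a coweight and $\lambda/p$ lies in the fundamental alcove. Then $\lambda$ takes a value at least $1$ on each simple root, and at most $p-1$ on the highest root. That root has height $h-1$.
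\end{proof}

\section{The reduction}\label{sec:red}

From now on $O_p(G)=1$. By Lemma~\ref{lem:basic}(i) and (iv),
\[V\le F^*(G)=H_1\times\dots\times H_n,\]
where the $H_i$ are non-abelian simple groups of order divisible by $p$. We set $H=H_1$ and $U=S\cap H$.

\begin{lemma}\label{lem:comp}
$Q$ is transitive on $\{H_1,\dots,H_n\}$. If $n>1$, then $V\le S\cap F^*(G)\le Q$.
\end{lemma}

\begin{proof}
Let $E_1$ be the product of the components in one $Q$-orbit and $E_2$ the product of the others. Then $Q$ centralizes a non-trivial element of $S\cap E_1$, and this element lies in $Z(Q)$. So $E_2\le N_G(Q)$ and $[E_2,Q]\le E_2\cap Q\le O_p(E_2)=1$. As $C_G(Q)\le Q$, we get $E_2=1$.

Let $n>1$ and choose $x\in Q$ with $H^x\ne H$. For $u\in U$, the element $u^{-1}u^x$ of $Q\cap F^*(G)$ projects to $u$. Thus $S\cap F^*(G)$ is the product of the projections of $Q\cap F^*(G)$ to the $H_i$. It is therefore normal in $N_G(Q)$, and so it lies in $Q$.
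\end{proof}

\begin{lemma}\label{lem:onecomp}
Assume that $n>1$, and identify $H$ with its image in $X=N_G(H)/C_G(H)$. Let $T$ and $M$ be the images of $N_S(H)$ and $N_L(H)$ in $X$, and let $Y$ be the projection of $V$ to $H$. Then $T\in\Syl_p(X)$, $Y\le U\le T\le M$, $Y$ is normal in $M$, and
\begin{itemize}
\item[(i)] $C_H(y)=U$ for all non-trivial $y\in Z(T)\cap H$;
\item[(ii)] $Y$ is a natural $\SL_2(q)$-wreath product module for $M/C_M(Y)$;
\item[(iii)] $Y$ contains every element of order $p$ in $U$ which centralizes $C_T(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertions are clear, as $S$ is transitive on the components. Let $y$ be as in (i). The product of the $S$-conjugates of $y$ is a non-trivial element of $Z(S)$, so $C_H(y)\le N_G(Q)$. If $c\in C_H(y)$ and $x\in Q\setminus N_G(H)$, then $c^{-1}c^x$ lies in $Q$ and has the same order as $c$. Hence $C_H(y)$ is a $p$-group, which is (i).

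If $y$ is as in (iii), then $y$ centralizes $N_{Q_L}(H)$. So the product of its $Q_L$-conjugates lies in $\Omega_1(Z(Q_L))=V$ and projects to $y$. This proves (iii).

For each $Q_L$-orbit $\Delta$ on the components, let $V_\Delta$ be the projection of $V$ to $\langle\Delta\rangle$. It centralizes $Q_L$, so $V_\Delta\le V$. Hence $V$ is the direct product of the groups $V_\Delta$, and $L$ permutes these transitively. We claim that each $K\in\mathcal K$ normalizes each $V_\Delta$.

If not, some $t\in K$ of order $p$ moves some $V_\Delta$. As $t$ acts quadratically, $p=2$. If $q=2$, then $|V_\Delta|\le|[V,t]|=2$. So $L$ permutes a basis of $V$, contrary to irreducibility. If $q>2$, the Sylow $2$-subgroup of $K$ containing $t$ centralizes $[V_\Delta,t]$, and therefore acts on $\{V_\Delta,V_\Delta^t\}$. One of its involutions $t'$ fixes both members of this set, and so centralizes $V_\Delta$. This contradicts $C_V(t')=C_V(t)$, and the claim is proved.

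Thus each $V_\Delta$ is a product of some of the $V_i$, and so is a natural $\SL_2(q)$-wreath product module for the group induced on it by $N_L(V_\Delta)$. Take $\Delta$ with $H\in\Delta$. Then $N_L(V_\Delta)=Q_LN_L(H)$, and projection is an $N_L(H)$-isomorphism from $V_\Delta$ onto $Y$. This gives (ii).
\end{proof}

\section{$\ov{L^\circ}\cong\Omega_4^+(2)$ and $V_L\not\le Q$}\label{sec:omega}

This section completes the case $V\not\le Q$.

\begin{proposition}\label{prop:omega}
Suppose that $q=s=2$, $\ov Q$ is a fours group and $V\not\le Q$. Then $G\cong\Aut(\He)$, or $G\cong\Aut(\PSL_k(2))$ with $k\ge5$.
\end{proposition}

\begin{proof}
We have $\ov L\cong\OO_4^+(2)$ and $\ov{L^\circ}\cong\Sym(3)\times\Sym(3)$, and $\ov S=C_{\ov L}(z)$ is dihedral of order $8$. Put $Z=\langle z\rangle$. From the action on $V$ we obtain

\begin{claim}\label{c:module}
$V\cap Q=[V,Q]$ has order $8$, $[V,Q,Q]=C_V(Q)=Z$, $C_{\ov L}(V\cap Q)=1$, and $Z_0=[V,Z(\ov S)]=C_V(Z(\ov S))$.
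\end{claim}

Since $C_L(V)\le N_G(Q)$, we have $[C_L(V),Q]\le Q_L$. So $L^\circ Q_L/Q_L$ is a central extension of $\Sym(3)\times\Sym(3)$ by a group of odd order. Such an extension splits, and $L^\circ$ is generated by $2$-elements. Replacing $L$ by $L^\circ S$, we may therefore assume that $C_L(V)=Q_L$. Let $T=T_1\times T_2\in\Syl_3(L)$, where $\ov{T_1}$ and $\ov{T_2}$ are the normal subgroups of order $3$ in $\ov{L^\circ}$. Then $C_V(T_i)=1$. Set
\[W=\langle(V\cap Q)^C\rangle,\qquad U_L=\langle(W\cap Q_L)^L\rangle,\qquad\wt L=L/V.\]
These subgroups, and the use of quadratic action in \ref{c:nocentral}, are adapted from \cite[Lemmas 2.6 and 2.11]{PS}.

\begin{claim}
$[W,Q]=Z$ and $\ov W=\ov Q$.
\end{claim}

The first statement follows from \ref{c:module}. If the second fails, then $\ov W\le Z(\ov S)$, as $W$ is normal in $S$. Then $[W,V]\le Z_0\le Z(W)$. Also $[Q,V]\le W$, and $Z(W)$ centralizes $V\cap Q$ and hence $V$. So $V$ stabilizes the $C$-invariant series $Q\ge W\ge Z(W)\ge1$, and $V\le O_2(C)$. As $Z(Q)$ also centralizes $V$, we obtain $V\le O_2(C_G(Z(Q)))\le O_2(N_G(Q))=Q$, a contradiction.

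\medskip
The group $\langle W^L\rangle$ contains $T$ and centralizes $Q_L/U_L$. So $U_LT$ is normal in $L$, and $L=U_LTS$.

\begin{claim}\label{c:nocentral}
No $L$-chief factor in $\wt{Q_L}$ is isomorphic to $V$, and $C_{\wt{Q_L}}(U_LT)=1$.
\end{claim}

The first assertion holds because $[Q_L,W,W]\le V$, whereas $[V,W,W]\neq1$. If the second fails, there is $e\in Q_L$ such that $\wt e$ is an involution in $Z(\wt L)$. The map $x\mapsto[x,e]$ induces an $L$-homomorphism $\wt{Q_L}\to V$, which is trivial by the first assertion. Furthermore $e^2\in V$ depends only on $\wt e$, so $e^2\in C_V(L)=1$. Thus $e\in\Omega_1(Z(Q_L))=V$, a contradiction.

\begin{claim}\label{c:QW}
$Q=W$, $\Phi(Q)=Z$, and $F:=C_{\wt{Q_L}}(W)$ is equal to $\wt{Q\cap Q_L}$.
\end{claim}

Choose $w\in W$ with $Z(\ov S)=\langle\ov w\rangle$, and $t\in T\setminus(T_1\cup T_2)$. Then $J=\langle W,w^t\rangle$ maps onto $\ov{L^\circ}$, so $L=SJ$. Hence $J$ contains $U_L=\langle(W\cap Q_L)^J\rangle$ and a Sylow $3$-subgroup of $L$, and so $U_LT\le J$. By \ref{c:nocentral}, $C_F(w^t)=1$. Therefore $f\mapsto[f,w^t]$ is an injective map from $F$ into $\wt{W^t\cap Q_L}$. On the other hand,
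\[\wt{W\cap Q_L}\le\wt{Q\cap Q_L}\le F.\]
So these three groups coincide. As $V\cap Q\le W$ and $\ov W=\ov Q$, we get $Q=W$. Now $Q$ is generated by involutions and $Q'=Z$, whence $\Phi(Q)=Z$.

\medskip
The subgroups $F$ and $F^t$ are elementary abelian and normal in $\wt{Q_L}$, and $F\cap F^t\le C_F(w^t)=1$. Their product is normalized by $W$ and $W^t$, and so by $J$. Hence $\wt{U_L}=F\times F^t$ is elementary abelian, and \ref{c:nocentral} gives $C_{U_L}(T)=1$. The only irreducible $\ov L$-module on which both $T_1$ and $T_2$ act fixed-point-freely is $V$. So, putting $R_i=C_{U_L}(T_{3-i})$, we obtain from \ref{c:nocentral} that
\[\wt{U_L}=\wt{R_1}\times\wt{R_2}\quad\text{and}\quad R_i\cong\wt{R_i}.\]
Moreover $N=N_L(T)$ is a complement to $U_L$ in $L$, and it interchanges $R_1$ and $R_2$. Write the fours group $N\cap QU_L$ as $\langle w_1,w_2\rangle$, where $w_i$ inverts $T_i$ and centralizes $T_{3-i}$. Put $B_i=[R_i,w_i]=C_{R_i}(w_i)$, and define $m\ge2$ by $|B_i|=2^{m-2}$. Then $|R_i|=|B_i|^2$, and $[V,w_i]=C_V(w_i)$ has order $4$.

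\begin{claim}
$[R_i,w_{3-i}]=1$ and $w_i\in Q$ for $i=1,2$.
\end{claim}

As $QU_L$ acts quadratically on $\wt{U_L}$, the $T_i$-invariant group $[R_i,w_{3-i}]$ is centralized by $w_i$. So it is centralized by $[T_i,w_i]=T_i$, and is therefore trivial.

Choose $u_i\in U_L$ with $u_iw_i\in Q$. Since $\wt Q$ is elementary abelian, we have $[\wt{u_i},w_i]=1$ and $[\wt{u_1},w_2]=[\wt{u_2},w_1]\in\wt{R_2}\cap\wt{R_1}=1$. So $\wt{u_i}\in F$, and $w_i\in QV$ by \ref{c:QW}. If $w_i\notin Q$, then $w_iv\in Q$ for all $v\in V\setminus Q$. Then $[v,w_i]=(w_iv)^2\in Z$ for all such $v$, contrary to $|[V,w_i]|=4$.

\medskip
It follows that $A_i=\langle w_i\rangle B_i[V,w_i]$ is an elementary abelian subgroup of $Q$ of order $2^{m+1}$. Also $Q\cap Q_L=B_1B_2(V\cap Q)$. Hence $Q=A_1A_2$ has order $2^{2m+1}$, and $A_1\cap A_2=Z$.

\begin{claim}
$Q$ is extraspecial.
\end{claim}

Let $y\in Z(Q)$. By \ref{c:module}, $y\in Q_L$, so $y=b_1b_2v$ with $b_i\in B_i$ and $v\in V\cap Q$. Both $w_1$ and $w_2$ centralize $y$, $b_1$ and $b_2$, so $v\in Z$ and $b_1b_2\in Z(Q)$. As $b_i$ centralizes $A_i$, it follows that $b_1$ and $b_2$ lie in $Z(Q)$. But $T_{3-i}$ centralizes $b_i$ and does not normalize $Q$. Since $Q$ is large, $b_i=1$. Thus $Z(Q)=Z$.

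\medskip
Now $C=N_G(Q)$, and $X=C/Q$ acts faithfully on the orthogonal space $Q/Z=A_1/Z\oplus A_2/Z$, with $O_2(X)=1$. Let $a_i$ be the non-zero vector in $[V,w_i]/Z$. Then $(V\cap Q)/Z=\langle a_1,a_2\rangle$, and $S$ interchanges $a_1$ and $a_2$. Their stabilizer in $S$ is the subgroup $S^+=QQ_L$ of index $2$.

\begin{claim}
The hypotheses of Lemma~\ref{lem:siegel} hold with $P=S^+/Q$.
\end{claim}

We have $Q_L=R_1R_2V(N\cap Q_L)$. The group $N\cap Q_L$ normalizes $R_1$, and $[N\cap Q_L,w_1]\le N\cap U_L=1$. So it normalizes $A_1$. Next, $[A_1,R_1]=B_1$. Since $w_1$ centralizes $B_1$ and $R_2$, we have $[B_1,R_2]\le C_V(w_1)$, and hence
\[[A_1,R_2V]\le[V,w_1].\]
So $S^+$ normalizes $A_1$, and likewise $A_2$. The group $R_2VQ/Q$ has order $2^{m-1}$. By the displayed inclusion, it induces on $A_1/Z$ the full group of transvections with centre $\langle a_1\rangle$. The corresponding statement holds for $R_1V$ and $A_2/Z$. This proves (a), and shows that $C_{Q/Z}(S^+)=(V\cap Q)/Z$.

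It remains to see that $P\in\Syl_2(C_X(a_1))$. Otherwise $S^+$ has index $2$ in some $S^*\in\Syl_2(C)$ which fixes $a_1$. Then $S^*$ normalizes $V\cap Q$, hence $C_{S^+}(V\cap Q)=Q_L$, and hence $V$. The proper overgroups of $\OO_4^+(2)$ in $\SL_4(2)$ are $\Sp_4(2)$ and $\SL_4(2)$, and it has even index in both. So $N_G(V)$ induces just $\ov L$ on $V$. Therefore $S^*$ induces $C_{\ov L}(z)=\ov S$, and so interchanges $a_1$ and $a_2$. This contradiction proves the claim.

\medskip
By Lemma~\ref{lem:siegel}, $m\ge3$ and $X$ has a subgroup $E\cong\SL_m(2)$ of index $2$. By Lemma~\ref{lem:comp}, $F^*(G)=H$ is simple. It contains $V$, and so also $W=Q$. Thus $F^*(C_H(z))=Q$, and $C_H(z)/Q$ is a non-trivial normal subgroup of $X$, which therefore contains $E$. Lemma~\ref{lem:extraspecial} shows that $H\cong\PSL_{m+2}(2)$, $\Mat(24)$ or $\He$, and that $G\ne H$. Since $\Out(\Mat(24))=1$ and $|\Out(H)|=2$ in the other cases, the proposition follows.
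\end{proof}

\section{$F^*(G)$ simple and $V_L\le Q$}\label{sec:simple}

When $V\le Q$, Lemma~\ref{lem:basic}(ii) forces $Q$ to have class greater than $p$. This is rare in almost simple groups.

\begin{proposition}\label{prop:simple}
Suppose that $F^*(G)=H$ is simple and $V\le Q$. Then $p=2$ and $G\cong\PSigmaL_3(4)$.
\end{proposition}

\begin{proof}
Put $R=O_p(C_H(z))$. Then $V\le Q\cap H\le R$, and Lemma~\ref{lem:basic}(ii) gives

\begin{claim}\label{c:class}
$C_H(z)$ has characteristic $p$, $[C_H(z),Q]\le R$, the groups $Q\le O_p(C)$ have class at least $p+1$, and $H$ has $p$-rank at least $2p$.
\end{claim}

\begin{claim}\label{c:repeat}
If $p=2$ and $R/\langle z\rangle$ is elementary abelian, then two of its $C_H(z)$-composition factors are isomorphic.
\end{claim}

As $[R,Q,Q]\ne1$, some $x\in Q$ acts on $R/\langle z\rangle$ as an involution. By \ref{c:class}, $x-1$ is a non-zero $C_H(z)$-endomorphism with square zero. A composition factor of its image occurs both in its kernel and in the quotient by its kernel.

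\begin{claim}\label{c:alt}
$H$ is not an alternating group.
\end{claim}

Let $H=\Alt(k)$. The bound on the rank gives $k\ge8$, so $G\le\Sym(k)$. If $z$ has $m$ cycles of length $p$ and $f$ fixed points, then $O_p(C)$ is contained in $(p\wr O_p(\Sym(m)))\times O_p(\Sym(f))$. This group has class at most $p$ unless $p=2$ and $m=4$. For $p=2$ we may choose $z$ with $m=2\lfloor k/4\rfloor$, so $k\le11$. If $k=11$, then $O_3(C)\ne1$. If $G=\Sym(10)$, then $\Omega_1(Z(S))\not\le H$. As $|S|\ge2^7$, we are left with $\Sym(8)$, $\Sym(9)$ and $\Alt(10)$.

In these groups $O_2(C)$ is the regular wreath product $2\wr2^2$. Its only elementary abelian subgroup of order at least $16$ is the base group, which must be $V$. As $V\le H$, we get $G=\Alt(10)$. But then $V$ contains only five conjugates of $z$, whereas Lemma~\ref{lem:basic}(iv) provides at least nine.

\begin{claim}
$H$ is not sporadic.
\end{claim}

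Suppose that it is. If $p$ is odd, then $Q\le R$. The bound $|S|\ge p^{3p+1}$ forces $p=3$ and $H\cong\mathrm{Th}$, $\Fi_{23}$, $\Fi_{24}'$, $\mathrm B$ or $\mathrm M$. The first of these has $3$-rank $5$, and in the others $R$ is extraspecial. So $p=2$.

The groups $\Mat(11)$, $\Mat(12)$, $\mathrm J_1$ and $\mathrm{O'N}$ have $2$-rank at most $3$. In $\mathrm{McL}$, $\mathrm{Ly}$ and $\mathrm{Co}_3$, the group $C_H(z)$ is quasisimple. In
\[\Mat(23),\ \mathrm J_2,\ \mathrm J_3,\ \mathrm J_4,\ \mathrm{Co}_1,\ \mathrm{Co}_2,\ \mathrm{Suz},\ \mathrm{HN},\ \mathrm{Th},\ \Fi_{24}',\ \mathrm B,\ \mathrm M,\]
$R/\langle z\rangle$ is an irreducible module. In $\Mat(24)$, $\He$, $\mathrm{HS}$, $\Fi_{22}$ and $\Fi_{23}$, with $C_H(z)$ of characteristic $2$, it is a module with two non-isomorphic composition factors. All these groups are excluded by \ref{c:class} and \ref{c:repeat}.

Let $H\cong\mathrm{Ru}$ or ${}^2\mathrm F_4(2)'$, so that $|G:H|\le2$. Apart from $C_H(z)$, the only maximal subgroup of $H$ containing $U$ has shape $2^{3+8}.\SL_3(2)$ or $2^2.[2^8].\Sym(3)$ respectively. It must contain $L\cap H$, and this contradicts Lemma~\ref{lem:basic}(iii).

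Finally let $H\cong\Mat(22)$. Then $C_H(z)$ lies in a subgroup $A{:}\Alt(6)$, where $A$ is a natural $\Sp_4(2)'$-module, and $R/A$ is a fours group with $C_A(R)=\langle z\rangle$. The group $VA/A\le R/A$ centralizes $V\cap A$, which has index at most $|VA/A|$ in $A$. As $\Alt(6)$ contains no transvections, $V=A$. So $\ov L$ is an irreducible subgroup of odd index in $\Sp_4(2)'$ or $\Sp_4(2)$. It therefore contains $\Alt(6)$, which is impossible.

\begin{claim}
$H$ is not of Lie type in a characteristic other than $p$.
\end{claim}

Suppose that it is. By \ref{c:class}, every Lie component of $C_H(z)$ has characteristic $p$, and so is soluble.

Let $p=2$. Then each Lie component is $\SL_2(3)$ or $\PSL_2(3)$. As $H$ has $2$-rank at least $4$, \cite[Table 4.5.1]{GLS3} leaves $\mathrm{PSp}_4(3)$, $\PSL_4(3)$, $\PSU_4(3)$, $\Omega_7(3)$ and $\mathrm P\Omega_8^+(3)$. Here $R$ is $2^{1+4}_+$ in the first three cases, and $2^{1+4}_+\times2^2$ and $2^{1+8}_+$ in the last two. In each case $R/\langle z\rangle$ is a direct product of fours groups, one for each Lie component. That component acts irreducibly on its own fours group and trivially on the others. This contradicts \ref{c:repeat}.

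Let $p$ be odd. In the notation of Lemma~\ref{lem:cross} we have $h>l\ge2p\ge6$. So Lie components exist, and $H$ is not a Suzuki or Ree group. The components must then have type $\mathrm A_1(2)$ or ${}^2\mathrm A_2(2)$. Hence $p=3$, $H$ is defined over $\GF(2)$, and $C_H(z)$ is soluble. The groups $\mathrm E_6(2)$ and ${}^2\mathrm E_6(2)$ have $3$-rank at most $5$. In $\mathrm E_7(2)$ and $\mathrm E_8(2)$, all elements of order $3$ have insoluble centralizers \cite[Table 4.7.3A]{GLS3}. So $H$ is classical of rank at least $6$.

Decompose the natural module under $z$. A soluble centralizer requires dimension at most $4$ for linear groups and at most $10$ for symplectic and orthogonal groups, which is too small. Thus $H\cong\PSU_k(2)$ with $k\ge7$, and a preimage of $z$ has three eigenspaces, of dimensions $k_i\le3$. Then $O_3(C)$ lies in the image of $O_3(\GU_{k_1}(2)\times\GU_{k_2}(2)\times\GU_{k_3}(2))$. This group has class $2$, contrary to \ref{c:class}.

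\medskip
So $H$ is of Lie type over $\GF(r)$, where $r$ is a power of $p$. The group $S$ acts on the nodes of its (twisted) Dynkin diagram.

\begin{claim}\label{c:orbits}
$S$ has at least two orbits on the nodes, and $H\not\cong{}^2\mathrm F_4(r)$.
\end{claim}

By the Borel--Tits Theorem, $N_H(V)$ lies in a proper parabolic subgroup $P$ of $H$ which is normalized by $L$. Then $O_p(P)\le Q_L$, so $S/O_p(P)$ is non-abelian by Lemma~\ref{lem:basic}(ii). As $\Out(H)$ has abelian Sylow $p$-subgroups, $P$ is not a Borel subgroup. This gives the first assertion. If $H\cong{}^2\mathrm F_4(r)$, then $S=U$, and $P$ must be the parabolic subgroup involving ${}^2\mathrm B_2(r)$. But then $L$ normalizes $Z(O_2(P))=Z(S)$, and $L\le N_G(Q)$, a contradiction.

\begin{claim}
$Z(U)$ is a long root subgroup.
\end{claim}

Otherwise $H$ is $\Sp_{2k}(r)$ or $\mathrm F_4(r)$ with $p=2$, or $\mathrm G_2(r)$ with $p=3$, and $Z(U)$ is the product of a long and a short root subgroup. If $Q$ normalizes both, then $Z(Q)$ contains a non-trivial element from each. The centralizers in $H$ of these two elements generate $H$, so $H\le N_G(Q)$, which is absurd. Hence $Q$ interchanges the two root subgroups, and $H\cong\mathrm F_4(r)$ by \ref{c:orbits}. Now $Q$ interchanges the two middle nodes. The groups $O^{2'}(P)$, for the two corresponding minimal parabolic subgroups $P$, lie between $R$ and $C_H(z)$. This contradicts $[C_H(z),Q]\le R$.

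\medskip
Put $P_0=N_H(Z(U))$. Then $O^{p'}(P_0)\le C_H(z)\le P_0$, and $R=O_p(P_0)$ has class $2$. So $Q\not\le H$ by \ref{c:class}. Choose $x\in Q$ of order $p$ modulo $H$. We may write $x=u\alpha$, where $u\in U$ and $\alpha\neq1$ is a product of standard field and graph automorphisms. Since $x$ centralizes $C_H(z)/R$, we have

\begin{claim}\label{c:alpha}
$\alpha$ centralizes $C_H(z)/O^{p'}(P_0)$. It fixes each node belonging to $P_0$, and it acts trivially on the abelianization of the root subgroup of each such node.
\end{claim}

Suppose that $H$ is twisted. Unless $H\cong\PSU_4(r)$, one of these abelianizations is the additive group of the larger field $\GF(r^2)$ or $\GF(r^3)$, which forces $\alpha=1$. If $H\cong\PSU_4(r)$, then $\alpha$ is trivial on $\GF(r)$. So $p=2$, and $\alpha$ inverts the cyclic group $C_H(z)/O^{2'}(P_0)$ of order $r+1$, contrary to \ref{c:alpha}.

Suppose that $H$ is untwisted and not $\PSL_3(r)$. Then $P_0$ has a node, so $\alpha$ is a graph automorphism fixing all nodes of $P_0$. The nodes outside $P_0$ are the two end nodes in type $\mathrm A$, and a single node in the other types. So $H\cong\PSL_4(r)$ and $p=2$. Now $\alpha$ inverts $C_H(z)/O^{2'}(P_0)$, which has order $r-1$. Hence $r=2$ and $H\cong\Alt(8)$, contrary to \ref{c:alt}.

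Thus $H\cong\PSL_3(r)$, and by \ref{c:orbits} the group $S/U$ consists of field automorphisms. Write $r=r_0^p$. The group $C_H(z)/U$ is cyclic of order $(r-1)/(3,r-1)$, and by \ref{c:alpha} this order divides $r_0-1$. So $(r-1)/(r_0-1)\le3$, which means that $r=4$. We now have $SH=QH=\PSigmaL_3(4)$. As $H$ has one class of involutions, $G=HC$, and so $QH/H$ is normal in $G/H$. A field automorphism inverts the Sylow $3$-subgroup of $\Out(H)\cong2\times\Sym(3)$. Therefore $G=QH$.
\end{proof}

\section{$F^*(G)$ not simple}\label{sec:many}

Here the main restriction is Lemma~\ref{lem:onecomp}(i). For $p=2$, the simple groups with that property are also covered by a theorem of Baumann \cite{Ba}.

\begin{proposition}\label{prop:many}
Suppose that $n>1$. Then either $p=2$ and $H$ is $\PSL_3(2)$, $\Alt(6)$, $\PSL_3(4)$ or $\PSL_2(2^{2^j})$ with $j\ge1$, or $p=3$ and $H\cong\PSL_3(4)$.
\end{proposition}

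\begin{proof}
We use the notation of Lemma~\ref{lem:onecomp}. Let $y\in Z(T)\cap Y$ be non-trivial, so that $C_H(y)=U$. Part (ii) of that lemma gives

\begin{claim}\label{c:Y}
$|Y|\ge p^2$, $O_p(M)$ centralizes $Y$, $T$ does not centralize $Y$, and $M/C_M(Y)$ has a subgroup isomorphic to $\SL_2(q)$.
\end{claim}

\begin{claim}
The proposition holds if $H$ is alternating or sporadic.
\end{claim}

Let $H=\Alt(k)$, and let $y$ have $m$ cycles of length $p$ and $f$ fixed points. The $p$-group $C_H(y)$ has index at most $2$ in $(p\wr\Sym(m))\times\Sym(f)$. If $p=2$, then $m,f\le2$, so $H$ is $\Alt(5)\cong\PSL_2(4)$ or $\Alt(6)$. If $p$ is odd, then $T=U$ is non-abelian, which forces $p=m=3$ and $f\le1$. The normal abelian subgroup $Y$ of $U\cong3\wr3$ then lies in the base group, so $N_H(Y)\le\Sym(3)\wr\Sym(3)$. This group has no section $\SL_2(3)$, contrary to \ref{c:Y}.

No sporadic group has an involution whose centralizer is a $2$-group. If $p$ is odd, then $T=U$ is non-abelian, and $C_H(y)=U$ occurs only for $H\cong\mathrm J_3$ and $p=3$. There $N_H(U)$ is the only maximal subgroup containing $U$. So $T\le O_p(M)$, contrary to \ref{c:Y}.

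\begin{claim}
The proposition holds if $H$ is of Lie type in characteristic $p$.
\end{claim}

Let $H$ be defined over $\GF(r)$. Suppose first that it has Lie rank $1$. Then $M$ normalizes $U$, so $M/C_M(Y)$ is a section of the metacyclic group $N_{\Aut(H)}(U)/U$. By Lemma~\ref{lem:onecomp}(ii), $p=2$, $|Y|=4$ and $M/C_M(Y)\cong\Sym(3)$. For Suzuki groups $N_{\Aut(H)}(U)/U$ has odd order, and in $\PSU_3(r)$ we have $C_H(y)\ne U$. So $H\cong\PSL_2(2^f)$. Write $T=U\langle\phi\rangle$, where $\phi$ is a field automorphism of order $2^j$. Then $j\ge1$ and $C_T(Y)=U\langle\phi^2\rangle$. By Lemma~\ref{lem:onecomp}(iii), $C_U(\phi^2)=Y$ has order $4$. Hence $f=2^j$.

Now let the Lie rank be at least $2$. If $Z(T)$ contains a root element, then by Lemma~\ref{lem:onecomp}(i) the normalizer of its root subgroup is a Borel subgroup. So $H\cong\PSL_3(r)$, and $(r-1)/(3,r-1)=|C_H(y):U|=1$ gives $r\in\{2,4\}$. Otherwise $p=2$, $H$ is $\Sp_4(r)$ or $\mathrm F_4(r)$, and $T$ interchanges the two root subgroups in $Z(U)$. In $\mathrm F_4(r)$ the centralizer of $Z(U)$ is not a $2$-group, so $H\cong\Sp_4(r)$. The Borel--Tits Theorem now shows that $M$ normalizes $U$. Thus $M/C_M(Y)$ is soluble, and its Sylow $2$-subgroups are cyclic because $\Out(H)$ is cyclic. So $|Y|=4$ and $M$ is transitive on $Y^\#$. Moreover $C_T(Y)$ is the unique subgroup of index $2$ in $T$ which contains $U$, and so it normalizes both root subgroups. By Lemma~\ref{lem:onecomp}(iii), $Y$ contains a root element. Its centralizer in $H$ is not a $2$-group, although it is $M$-conjugate to $y$. This is a contradiction.

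\medskip
We may now assume that $H$ is of Lie type over $\GF(r)$ with $p\nmid r$. As $C_H(y)$ is a $p$-group, Lemma~\ref{lem:cross} shows that $y$ is regular and $p\ge h$.

If $p=2$, then $H\cong\PSL_2(r)$. The dihedral group $U=C_H(y)$ has order $r\pm1$ and has a normal fours subgroup $Y$. So $|U|\le8$ and $r\in\{5,7,9\}$. These groups are in our list. Assume from now on that $p$ is odd, and write $\PSL^+=\PSL$ and $\PSL^-=\PSU$.

\begin{claim}
$H\cong\PSL_p^\epsilon(r)$, where $p$ divides $r-\epsilon$.
\end{claim}

A prime $p\ge h$ divides the order of the Weyl group only in type $\mathrm A_{p-1}$. In that type $U$ is abelian unless $p$ divides $r-\epsilon$. So if the claim fails, $U$ is abelian. If $p=3$, then $H$ has type $\mathrm A_1$ or $\mathrm A_2$ and $U$ is even cyclic, contrary to $|Y|\ge9$. If $p\ge5$, then $M\cap H$ induces a $p'$-group on $Y$. As $\Out(H)$ is soluble, $M/C_M(Y)$ is $p$-soluble, contrary to \ref{c:Y}.

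\medskip
Being regular of order $p$, the element $y$ is the image of a diagonal matrix whose entries are the $p$ distinct $p$th roots of unity. So $U=C_H(y)=D\langle\pi\rangle$, where $D$ is the diagonal torus, of order $(r-\epsilon)^{p-1}/p$, and $\pi$ is a $p$-cycle with $C_D(\pi)=\langle y\rangle$. In particular $r-\epsilon$ is a power of $p$. If $r-\epsilon=3$, then $H\cong\PSL_3(4)$ and $p=3$, as required.

Otherwise $|D|\ge p^3$. If $Y\not\le D$, then $[D,\pi]\le Y\cap D\le C_D(\pi)$, which is impossible as $|[D,\pi]|\ge p^2$. So $\langle y\rangle<Y\le D$ and $C_H(Y)=C_U(Y)=D$. Hence $M$ normalizes $D$, and $M/C_M(Y)$ is a section of $\Sym(p)\times A$, where $A$ is the abelian group of field and graph automorphisms. For $p=3$ this group has abelian Sylow $2$-subgroups, contrary to \ref{c:Y}. For $p\ge5$ it follows that some subgroup of $\Sym(p)$ maps onto $\SL_2(q)$. This subgroup is transitive of prime degree, so the preimage of $Z(\SL_2(q))$ is transitive too. Then $p^2$ divides $p!$, our final contradiction.
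\end{proof}

\begin{proof}[Proof of the Corollary]
Part (i) is immediate from the Main Theorem. For (ii), suppose that $n>1$ and that $(p,H)$ is $(2,\PSL_2(2^{2^j}))$ or $(3,\PSL_3(4))$. Then distinct Sylow $p$-subgroups of $H$ intersect trivially. Let $P\ge S$ be a $p$-local subgroup. Then $O_p(P)$ contains a non-trivial element of $\Omega_1(Z(S))\le F^*(G)$, and this element projects non-trivially to each $H_i$. So $S\cap F^*(G)$ is the only Sylow $p$-subgroup of $F^*(G)$ containing $O_p(P)\cap F^*(G)$, and $P$ normalizes it. Thus $N_G(S\cap F^*(G))$ is the only maximal $p$-local subgroup containing $S$, contrary to assumption.
\end{proof}

\section{The examples}\label{sec:ex}

Let $G$ be $\Aut(\PSL_k(2))$ with $k\ge5$, or $\Aut(\He)$, and let $p=2$. Then $Q=F^*(C_G(Z(S)))$ is extraspecial, and so is large. In the first case let $L$ be the normalizer of the parabolic subgroup belonging to the two end nodes. In the second let $L$ be the maximal subgroup $2^{4+4}.(\Sym(3)\times\Sym(3)).2$. In both cases $L/O_2(L)\cong\OO_4^+(2)$ acts faithfully on $Y_L$, which has order $16$. Since $\ov Q$ is elementary abelian and $|C_{Y_L}(Q)|=2$, it is the fours group which interchanges the two members of $\mathcal K$. These are the new groups in part (i) of the Main Theorem.

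For the remaining examples, observe that $Q=S$ is large whenever $C_G(z)=S$ for all non-trivial $z\in Z(S)$. This holds in $G=\PSigmaL_3(4)$ with $p=2$. There $L=2^4{:}\Gamma\SL_2(4)$ satisfies $L^\circ=L$, which gives (ii).

For (iii), take $M\le X$ from the following table.
\[
\begin{array}{c|c|c|c}
p&X&M&q\\\hline
2&\PSL_3(2)\text{ or }\Alt(6)&\Sym(4)&2\\
2&\PSL_3(4)&2^4{:}\SL_2(4)&4\\
2&\Aut(\PSL_2(2^f)),\ f=2^j\ge2&2^f{:}(3{:}f)&2\\
3&\PGL_3(4)&3^2{:}\SL_2(3)&3
\end{array}
\]
In the third row, $M$ is generated by a Sylow $2$-subgroup of $X$ and the subgroup of order $3$ in the split torus. In the last row, $M=\mathrm{PGU}_3(2)$. In every row $M$ contains a Sylow $p$-subgroup $T$ of $X$, and $C_X(t)=T$ for all non-trivial $t\in Z(T)$. Furthermore $M/O_p(M)\cong\SL_2(q)$ acts naturally on $Z(O_p(M))$.

Let $P$ be a transitive $p$-subgroup of $\Sym(n)$, where $n>1$, and put
\[G=X\wr P,\qquad L=M\wr P,\qquad S=T\wr P.\]
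A non-trivial element of $Z(S)$ has the form $(t,\dots,t)$ with $1\ne t\in Z(T)$, and its centralizer is $C_X(t)\wr P=S$. So $Q=S$ is large. We have $L^\circ=L$ and $\ov L\cong\SL_2(q)\wr P$, and $Y_L$ is the natural wreath product module. Hence every pair $(p,H)$ in (iii) occurs, for every power $n>1$ of $p$.

The same construction works with $X=M=q^2{:}\SL_2(q)$ for any $q$, and then $O_p(G)\ne1$. So the hypothesis $O_p(G)=1$ in the Main Theorem is necessary.

\end{document}
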